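\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{terminology}[theorem]{Terminology}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\torH}{\mathring{H}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Gc}{\widehat{G}_{\mathrm{cohom}}}
\newcommand{\Gq}[1]{\widehat{G}_{#1\text{-}\mathrm{cohom}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ind}{Ind}

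\title[Torsion in unitary cohomology]{On Torsion in the Unitary Cohomology
of Semisimple Groups: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bader, Glasner, Gorfine and Sauer proved that the continuous cohomology of a
semisimple group with coefficients in a unitary representation fails to be
Hausdorff exactly when the support of the representation accumulates at a
cohomological representation. Their proof passes through dense $S$-arithmetic
subgroups and Clozel's theorem on property $(\tau)$. We give a short proof, for
real, $p$-adic and mixed groups and with all their refinements concerning
degrees, that uses no discrete subgroup. It consists of comparing two spectral
gaps of one Hodge Laplacian. For Lie groups it also determines the exact degrees
in which the cohomology is not Hausdorff.
\end{abstract}

\maketitle

\section{Introduction}

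This note gives a short proof of the description, due to Bader, Glasner, Gorfine
and Sauer \cite{BGGS}, of the unitary representations of a semisimple group whose
continuous cohomology is not Hausdorff. We work in their generality. Throughout,
$G$ is a semisimple group, which may have both real and $p$-adic factors
(Terminology~\ref{term}), and $\pi$ is an arbitrary unitary representation of $G$
on a Hilbert space $V$.

The closure of zero in $H^q(G;\pi)$ is called the \emph{torsion} and is written
$\torH^q(G;\pi)$. Let $\Gq{q}$ be the set of $\rho$ in the unitary dual $\Gh$
with $H^q(G;\rho)\neq0$, and let $\Gc$ be the union of these sets. Let
$\supp(\pi)\subseteq\Gh$ be the closed set of irreducible representations weakly
contained in $\pi$, and let $\supp(\pi)'$ be the set of its non-isolated points.
The main theorem of \cite{BGGS} is the following.

\begin{mainthm}[{\cite[Theorem 5.15]{BGGS}}]\label{A}
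We have
\begin{align*}
H^q(G;\pi)\neq0\text{ for some }q&\iff\supp(\pi)\cap\Gc\neq\emptyset,\\
\torH^q(G;\pi)\neq0\text{ for some }q&\iff\supp(\pi)'\cap\Gc\neq\emptyset.
\end{align*}
\end{mainthm}

It comes with three refinements, which keep track of the degree.

\begin{mainthm}[{\cite[Theorem 5.16]{BGGS}}]\label{B}
If a unitary representation $\pi_0$ is weakly contained in $\pi$ and
$\torH^q(G;\pi_0)\neq0$, then $\torH^q(G;\pi)\neq0$.
\end{mainthm}

\begin{mainthm}[{\cite[Theorem 5.13]{BGGS}}]\label{C}
For every $q$,
\[
\torH^q(G;\pi)\neq0\ \text{ or }\ \torH^{q+1}(G;\pi)\neq0
\iff\supp(\pi)'\cap\Gq{q}\neq\emptyset.
\]
\end{mainthm}

\begin{mainthm}[{\cite[Theorem 5.11]{BGGS}}]\label{D}
If $\torH^q(G;\pi)\neq0$, then $\supp(\pi)'$ contains some $\rho_1\in\Gq{q}$ and
some $\rho_2\in\Gq{(q-1)}$ that cannot be separated by neighborhoods in
$\supp(\pi)$. In fact, one sequence in $\supp(\pi)$ converges to both.
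\end{mainthm}

A necessary and sufficient condition for torsion in a single degree is asked for
in \cite[Problem 1.7]{BGGS}. For Lie groups our proof supplies one. Let $K$ be a
maximal compact subgroup, let $\fk\oplus\fp$ be the Cartan decomposition, and for
an admissible representation $\sigma$ put
\[
r_q(\sigma)=\sum_{j<q}(-1)^{q-1-j}\dim\Hom_K(\Lambda^j\fp,\sigma).
\]

\begin{mainthm}\label{E}
Suppose that all factors of $G$ are real Lie groups, and let $T$ be a dense subset
of $\supp(\pi)$. Then $\torH^q(G;\pi)\neq0$ if and only if the closure of
$\{\sigma\in T\setminus\Gc: r_q(\sigma)>0\}$ meets $\Gc$.
\end{mainthm}

\subsection{The Laplacian in place of cohomological witnesses}
The proof in \cite{BGGS} transfers the problem to a dense $S$-arithmetic subgroup
of type $\mathrm{FP}_\infty(\mathbb{Q})$, called a cohomological witness. The
transfer rests on the Borel--Harder existence theorem, on Clozel's theorem as
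strengthened by Bader and Sauer, and on their vanishing theorem below the rank
\cite{BS}. The witness provides a Laplacian that is a matrix over a group
$C^*$-algebra, which is then studied through limits of states.

We stay with $G$ and use the Hodge Laplacian $\Delta$ on the product of the
symmetric space and the building. It is unbounded, but $e^{-\Delta}$ is a matrix
over $C^*(G)$, and this is enough. Let $\mu_q$ be the bottom of the spectrum of
$\Delta$ on $q$-cochains, and $\lambda_q$ the bottom on $q$-coboundaries. Torsion
in degree $q$ means $\lambda_q=0$. Both numbers are infima over the support, and
for $\mu_q$ the infimum is attained. For an irreducible representation without
cohomology, $\mu_q=\min(\lambda_q,\lambda_{q+1})$ by linear algebra.
Theorems~\ref{A}--\ref{D} follow at once. No result of \cite{BGGS} or \cite{BS} is
used. The facts we quote are classical and are stated in \S\ref{sec:prelim},
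except for Kuga's lemma, which is \eqref{kuga}.

Most of the ingredients have a history. The complex in \S\ref{sec:complex} combines
that of van Est with the chamber complex of the building; see
\cite[Chapters IX, X, XII]{BW} and \cite{DJ}. Borel \cite{Borel} and Olbrich
\cite{Olbrich} treated the regular representation of a Lie group by relative Lie
algebra cohomology. The link between small eigenvalues on forms and non-isolated
cohomological representations appears in the work of Bergeron and Clozel
\cite{BC}; see also \cite[\S4.2]{Bergeron}. Expressing a spectral gap as positivity
in a group algebra is an idea of Ozawa \cite{Ozawa}, extended to higher degrees by
Bader and Nowak \cite{BN}, and Li, Nowak and Pooya \cite{LNP} study higher
Laplacians in the $C^*$-algebras of discrete groups. The count of $K$-types behind
Theorem~\ref{E} is made in \cite[\S6.4]{BGGS} for one complementary series of
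$\mathrm{SO}^\circ(2k+1,1)$.

\subsection{Structure of the paper}
Background is collected in \S\ref{sec:prelim}. In \S\ref{sec:laplacian} we construct
the Laplacian and study its two gaps. Theorems~\ref{A}--\ref{D} are deduced in
\S\ref{sec:torsion}. Theorem~\ref{E}, which is not needed for them, is proved in
\S\ref{sec:lie}.

\section{Preliminaries and terminology}\label{sec:prelim}

\subsection{Continuous cohomology}\label{sec:cohom}
A Fr\'echet $G$-module $I$ is \emph{relatively injective} if a continuous $G$-map
$M_0\to I$ extends to a continuous $G$-map $M\to I$ whenever $M_0$ is a submodule
of a Fr\'echet $G$-module $M$ and is the image of a continuous linear projection.
If $0\to V\to I^0\to I^1\to\cdots$ is a resolution by such modules with a
continuous linear contraction, then $H^*(G;\pi)$, with its topology, is the
cohomology of $(I^*)^G$ \cite{Blanc}. In particular, the torsion vanishes exactly
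when the space of coboundaries is closed.

\subsection{The unitary dual}
The space $\Gh$ is the spectrum of $C^*(G)$, and it is second countable
\cite[3.3.4]{Dixmier}. Let $E$ be a finite dimensional Hilbert space. An element
$\alpha\in\End(E)\otimes C^*(G)$ acts on $E\otimes V$ by an operator
$\pi(\alpha)$. If $T$ is dense in $\supp(\pi)$, then
$\ker\pi=\bigcap_{\sigma\in T}\ker\sigma$ in $C^*(G)$. Hence, for $\pi\neq0$,
\begin{gather}
\pi(\alpha)\geq0\iff\sigma(\alpha)\geq0\text{ for all }\sigma\in T,\label{pos}\\
\|\pi(\alpha)\|=\sup_{\sigma\in T}\|\sigma(\alpha)\|
=\max_{\rho\in\overline T}\|\rho(\alpha)\|.\label{norm}
\end{gather}
The maximum exists because an element of a $C^*$-algebra attains its norm in an
irreducible representation \cite[3.3.6]{Dixmier}. Note that every $T\subseteq\Gh$
is dense in the support of $\bigoplus_{\sigma\in T}\sigma$.

\subsection{Semisimple groups}
\begin{terminology}\label{term}
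As in \cite{BGGS}, $G$ is \emph{semisimple} if it is a finite product of connected
simple Lie groups with finite center and of groups $\mathbf G(k)$, with $k$ a local
field of characteristic zero and $\mathbf G$ connected, simply connected and almost
simple over $k$.
\end{terminology}

Write $G=G_\infty\times G_f$, where $G_\infty$ is a connected semisimple Lie group
with finite center and $G_f$ is the product of the non-archimedean factors. Either
may be trivial. Let $K<G_\infty$ be maximal compact, with Cartan decomposition
$\fk\oplus\fp$. Choose bases $X_i$ of $\fp$ and $Y_j$ of $\fk$, orthonormal for the
Killing form and for its negative respectively. The Casimir element and the Nelson
Laplacian are
\[
\Omega=\sum X_i^2-\sum Y_j^2,\qquad L=-\sum X_i^2-\sum Y_j^2 .
\]
Both commute with $K\times G_f$. Let $V^\infty$ be the Fr\'echet $G$-module of
$G_\infty$-smooth vectors in $V$.

\begin{theorem}[{\cite[\S\S8--9]{Nelson}, \cite{NS}}]\label{nelson}
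The operator $\pi(L)$ is essentially self-adjoint on $V^\infty$. Its closure
$\bar L$ satisfies $V^\infty=\bigcap_n\Dom(\bar L^n)$, and the norms
$\|(1+\bar L)^nv\|$ define the topology of $V^\infty$. Moreover
$e^{-\bar L}=\pi(h)$, where $h\in L^1(G_\infty)$ is the heat kernel at time one.
\end{theorem}

Let $\cB$ be the product of the Bruhat--Tits buildings of the factors of $G_f$. It
is a contractible polysimplicial complex, and a closed chamber is a strict
fundamental domain for $G_f$. Let $\cF$ be the finite set of faces of this chamber.
The stabilizer $K_F<G_f$ of $F\in\cF$ is compact and open and fixes $F$ pointwise
\cite{Tits}, \cite[\S X.2]{BW}. We orient the cells of $\cB$ invariantly.

About irreducible representations we need two facts, which are also taken as given
in \cite{BGGS}.

\begin{theorem}\label{irred}
\textup{(1)} In every $\rho\in\Gh$, each irreducible representation of
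$K\times K_F$ has finite multiplicity, and $\rho(C^*(G))$ is the algebra of compact
operators. In particular, the points of $\Gh$ are closed.

\textup{(2)} The set $\Gc$ is finite.
\end{theorem}

Part (1) is due to Harish-Chandra \cite{HC} and Bernstein \cite{Bernstein}. For
part (2), see \cite{VZ} for real factors and \cite{Casselman} for $p$-adic factors.
Products are covered by the K\"unneth formula \cite[\S XII.3]{BW}.

\section{The Laplacian}\label{sec:laplacian}

\subsection{The cochain complex}\label{sec:complex}
Let $E=\Lambda\fp^*_\C\otimes\C^{\cF}$, and let $\tau$ be the representation of $K$
on $\Lambda\fp^*_\C$. Define subspaces of $E\otimes V$ by
\[
\cH^q=\bigoplus_{a+\dim F=q}\bigl(\Lambda^a\fp^*_\C\otimes V\bigr)^{K\times K_F},
\qquad C^q=\cH^q\cap(E\otimes V^\infty).
\]
Then $\cH^q$ is a Hilbert space and $C^q$ is a Fr\'echet space. The orthogonal
projection onto $\cH^q$ is given by averaging over the groups $K\times K_F$. It thus
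has the form $\pi(p_q)$, for a matrix $p_q$ of compactly supported measures on
$K\times G_f$ that does not depend on $\pi$. On $C^*$ put
\[
d=d_\infty+(-1)^ad_f,\qquad d_\infty=\sum_i\varepsilon_i\otimes\pi(X_i),\qquad
(d_fx)_F=\sum_{F'}[F:F']\,x_{F'} .
\]
Here $a$ is the exterior degree, $\varepsilon_i$ is exterior multiplication by the
form dual to $X_i$, and $[F:F']$ is the incidence number.

\begin{lemma}\label{vanest}
The cohomology of $(C^*,d)$ is topologically isomorphic to $H^*(G;\pi)$.
\end{lemma}

\begin{proof}
This is van Est's argument. Let $I^{a,b}$ be the Fr\'echet $G$-module of smooth
$V$-valued $a$-forms on the manifold $Z_b=G_\infty/K\times\{b\text{-cells of }\cB\}$.
The exterior derivative and the cellular coboundary make $I^{*,*}$ a double complex.
Its total complex resolves $V$. A continuous contraction comes from the Poincar\'e
lemma on $G_\infty/K\cong\mathbb{R}^n$ and a chain contraction of $\cB$.

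The group $G$ acts properly on $Z_b$ with finitely many orbits, so there is
$\chi\in C_c^\infty(Z_b)$ with $\int_Gg\chi\,dg=1$. For a continuous linear map
$u\colon M\to I^{a,b}$, the formula $w\mapsto\int_Gg\bigl(\chi\,u(g^{-1}w)\bigr)dg$
defines a continuous $G$-map. It agrees with $u$ on any submodule on which $u$ is
equivariant. Hence $I^{a,b}$ is relatively injective.

Finally, an invariant form is determined by its values at the points $(eK,F)$ with
$F\in\cF$, and it is smooth exactly when these values are smooth vectors. This
identifies the invariants with $C^*$ as Fr\'echet spaces. Since
$[\fp,\fp]\subseteq\fk$, the differential becomes $d$.
\end{proof}

\subsection{The heat operator}
The formal adjoint of $d$ on $C^*$ is $\delta=\delta_\infty+(-1)^a\delta_f$, where
\[
\delta_\infty=-\sum_i\varepsilon_i^*\otimes\pi(X_i),\qquad
(\delta_fx)_{F'}=\sum_F[F:F']\,\pi(\nu_{F'})x_F,
\]
and $\nu_{F'}$ is the Haar probability measure of $K_{F'}$. The \emph{Laplacian}
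$\Delta=d\delta+\delta d$ commutes with $d$ and satisfies
$\langle\Delta x,x\rangle=\|dx\|^2+\|\delta x\|^2$. Kuga's lemma
\cite[\S II.2]{BW} is the identity
\begin{equation}\label{kuga}
d_\infty\delta_\infty+\delta_\infty d_\infty=-\pi(\Omega)\quad\text{on }
(\Lambda\fp^*_\C\otimes V^\infty)^K .
\end{equation}

\begin{lemma}\label{heat}
The closure of $\Delta$ is a non-negative self-adjoint operator on $\cH^q$, again
denoted $\Delta$, with the following properties.
\begin{enumerate}
\item $C^q=\bigcap_n\Dom(\Delta^n)$, and the norms $\|x\|_n=\|(1+\Delta)^nx\|$
define its topology.
\item $e^{-\Delta}\pi(p_q)=\pi(h_q)$ for some $h_q\in\End(E)\otimes L^1(G)$ that
does not depend on $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $d_\infty,\delta_\infty$ commute with $d_f,\delta_f$ and anticommute
with $(-1)^a$, so the mixed terms in $\Delta$ cancel. Also
$-\Omega=L+2\sum Y_j^2$, and $\pi(Y_j)^2=\tau(Y_j)^2$ on $K$-invariant vectors. So
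\eqref{kuga} gives, on $C^q$,
\[
\Delta=\pi(L)+\Bigl(2\sum\tau(Y_j)^2+d_f\delta_f+\delta_fd_f\Bigr)=\pi(L)+\pi(m),
\]
where $m$ is a matrix of finite measures on $G_f$ that does not depend on $\pi$.
The operator $\pi(m)$ is bounded and self-adjoint on $\cH^q$, and $\bar L$ commutes
with both $\pi(m)$ and $\pi(p_q)$. Self-adjointness and (1) now follow from
Theorem~\ref{nelson}, and (2) holds with $h_q=e^{-m}*h*p_q$. The entries of $h*p_q$
lie in $L^1(G)$ because the groups $K_F$ are open in $G_f$, and hence so do those
of $h_q$.
\end{proof}

\subsection{Two spectral gaps}
With the convention $\inf\emptyset=\infty$, define
\begin{align*}
\mu_q(\pi)&=\inf\{\langle\Delta x,x\rangle: x\in C^q,\ \|x\|=1\},\\
\lambda_q(\pi)&=\inf\{\langle\Delta x,x\rangle: x\in dC^{q-1},\ \|x\|=1\}.
\end{align*}
The first of these is the bottom of the spectrum of $\Delta$ on $\cH^q$.

Let $\rho$ be irreducible. By Theorem~\ref{irred}(1) its complex is finite
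dimensional. So $C^q=dC^{q-1}\oplus\ker\Delta\oplus\delta C^{q+1}$ with
$\ker\Delta\cong H^q(G;\rho)$, and $d$ maps $\delta C^{q+1}$ isomorphically onto
$dC^q$, commuting with $\Delta$. Therefore
\begin{equation}\label{hodge}
\lambda_q(\rho)>0,\qquad
\mu_q(\rho)=\begin{cases}
0&\text{if }\rho\in\Gq{q},\\
\min\bigl(\lambda_q(\rho),\lambda_{q+1}(\rho)\bigr)&\text{otherwise.}
\end{cases}
\end{equation}

For general $\pi$, the gap $\lambda_q$ detects torsion.

\begin{lemma}\label{closed}
$\torH^q(G;\pi)\neq0$ if and only if $\lambda_q(\pi)=0$.
\end{lemma}

\begin{proof}
Let $W$ be the closure of $dC^{q-1}$ in $\cH^q$, and put $W^\infty=W\cap C^q$. By
Lemma~\ref{heat}(1), $1+\Delta$ is a bijection of $C^*$. It commutes with $d$, so it
maps $dC^{q-1}$ onto itself. Hence $(1+\Delta)^{-1}$ preserves $W$, and $\Delta$
restricts to a self-adjoint operator on $W$. For the same reason
$(1+\Delta)^ndC^{q-1}$ is dense in $W$, so $dC^{q-1}$ is dense in $W^\infty$ for each
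norm $\|\cdot\|_n$. Thus $W^\infty$ is the closure of $dC^{q-1}$ in $C^q$, and
$\lambda_q(\pi)$ is the bottom of the spectrum of $\Delta$ on $W$. By
Lemma~\ref{vanest}, we must show that $dC^{q-1}=W^\infty$ if and only if
$\lambda_q(\pi)>0$.

If $\lambda_q(\pi)>0$, then every $x\in W^\infty$ equals $\Delta z$ for some
$z\in W^\infty$. As $dz=0$, we get $x=d\delta z$.

Conversely, suppose that $dC^{q-1}=W^\infty$. By the open mapping theorem there are
$n$ and $\kappa$ such that every $x\in W^\infty$ is of the form $dy$ with
$\|y\|\leq\kappa\|x\|_n$. Then
\[
\|x\|^2=\langle y,\delta x\rangle\leq\kappa\|x\|_n\langle\Delta x,x\rangle^{1/2}.
\]
A unit vector of $W$ with spectral support in $[0,t]$ lies in $W^\infty$, and so
gives $1\leq\kappa(1+t)^nt^{1/2}$. For small $t>0$ there is therefore no such vector,
and $\lambda_q(\pi)>0$.
\end{proof}

Both gaps can be read off from the support.

\begin{lemma}\label{support}
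Let $T$ be a dense subset of $\supp(\pi)$. Then
\begin{enumerate}
\item $\lambda_q(\pi)=\inf_T\lambda_q$;
\item $\mu_q(\pi)=\inf_T\mu_q$, and $\inf_T\mu_q=0$ if and only if $\overline T$
meets $\Gq{q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\pi\neq0$. For (1), fix a real number $t$. The inequality
$\lambda_q(\pi)\geq t$ says that
\begin{equation}\label{ineq}
\|\delta dy\|^2-t\|dy\|^2\geq0\quad\text{for all }y\in C^{q-1}.
\end{equation}
Let $C_c^\infty(G)$ denote the compactly supported functions that are smooth along
$G_\infty$ and locally constant along $G_f$. The vectors $y=\pi(p_{q-1})\pi(\phi)v$,
with $\phi\in C_c^\infty(G)$ and $v\in E\otimes V$, are dense in $C^{q-1}$, as one
sees by letting $\phi$ run through an approximate identity. So it suffices to test
\eqref{ineq} on them. Applying $p_{q-1}$, $d$ or $\delta$ only differentiates $\phi$
or convolves it with compactly supported measures. Hence $dy=\pi(\psi_1)v$ and
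$\delta dy=\pi(\psi_2)v$, where $\psi_1,\psi_2\in\End(E)\otimes C_c^\infty(G)$ depend
on $\phi$ but not on $\pi$ or $v$. Thus
\[
\lambda_q(\pi)\geq t\iff\pi(\psi_2^**\psi_2-t\,\psi_1^**\psi_1)\geq0
\text{ for every }\phi .
\]
By \eqref{pos}, this holds for $\pi$ if and only if it holds for every $\sigma\in T$.

For (2), Lemma~\ref{heat}(2) gives $\|\pi(h_q)\|=e^{-\mu_q(\pi)}$ for every unitary
representation. So \eqref{norm} reads
$\mu_q(\pi)=\inf_T\mu_q=\min_{\overline T}\mu_q$. By \eqref{hodge}, this minimum is
zero exactly when $\overline T$ meets $\Gq{q}$.
\end{proof}

The last assertion of Lemma~\ref{support}(2) does not mention $\pi$. It holds for
every $T\subseteq\Gh$, as we may take $\pi=\bigoplus_{\sigma\in T}\sigma$.

\section{Torsion cohomology of semisimple groups}\label{sec:torsion}

Put $S=\supp(\pi)\setminus\Gc$. Since $\Gc$ is finite and points are closed,
\begin{equation}\label{acc}
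\supp(\pi)'\cap\Gc=\overline S\cap\Gc .
\end{equation}
Since $\lambda_q$ is positive on the finite set $\Gc$, Lemmas~\ref{closed}
and~\ref{support}(1) give
\begin{equation}\label{crit}
\torH^q(G;\pi)\neq0\iff\inf_S\lambda_q=0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{B}]
We have $\supp(\pi_0)\subseteq\supp(\pi)$, so $\lambda_q(\pi)\leq\lambda_q(\pi_0)$ by
Lemma~\ref{support}(1). Now apply Lemma~\ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By \eqref{crit}, there is torsion in degree $q$ or $q+1$ if and only if
$\inf_S\min(\lambda_q,\lambda_{q+1})=0$. By \eqref{hodge}, this says that
$\inf_S\mu_q=0$. By Lemma~\ref{support}(2), this holds if and only if $\overline S$
meets $\Gq{q}$. Conclude by \eqref{acc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By \eqref{crit} there are $\sigma_n\in S$ with $\lambda_q(\sigma_n)\to0$. By
\eqref{hodge}, both $\mu_q(\sigma_n)$ and $\mu_{q-1}(\sigma_n)$ tend to zero. By
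Lemma~\ref{support}(2), the closure of each tail of the sequence meets the finite set
$\Gq{q}$. So one point $\rho_1$ of that set lies in the closures of all the tails,
and a subsequence converges to $\rho_1$. Repeating this in degree $q-1$, we get a
further subsequence that also converges to some $\rho_2\in\Gq{(q-1)}$. Both limits
lie in $\supp(\pi)'$ by \eqref{acc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The second equivalence is Theorem~\ref{C}, taken over all $q$. We prove the first.

If $\supp(\pi)$ misses $\Gc$, then $\mu_q(\pi)>0$ for all $q$ by
Lemma~\ref{support}(2). So $\Delta$ is invertible on $C^*$, and every cocycle $x$ is
the coboundary $d\delta\Delta^{-1}x$.

Conversely, let $\rho\in\supp(\pi)\cap\Gc$. If $\rho$ is not isolated in
$\supp(\pi)$, then $\pi$ has torsion by the second equivalence. If it is isolated,
then $\{\rho\}$ is open and closed in $\supp(\pi)$. So the algebra of compact
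operators $\rho(C^*(G))$ is a direct summand of $\pi(C^*(G))$. Representations of
the compact operators are multiples of the standard one, so $\rho$ is a direct
summand of $\pi$. Hence $H^*(G;\pi)\neq0$.
\end{proof}

\section{Another look at Lie groups}\label{sec:lie}

In this section $G=G_\infty$.

\begin{proof}[Proof of Theorem~\ref{E}]
Let $\sigma\in\Gh\setminus\Gc$. Its complex is exact, so
$\dim dC^{q-1}=r_q(\sigma)$. By \eqref{kuga}, $\Delta$ acts on it by the scalar
$-\sigma(\Omega)$. Therefore $\lambda_q(\sigma)=\infty$ if $r_q(\sigma)=0$, and
otherwise $\lambda_q(\sigma)=\mu_q(\sigma)=\min_j\mu_j(\sigma)$.

Put $T_q=\{\sigma\in T\setminus\Gc:r_q(\sigma)>0\}$. As in \eqref{crit}, there is
torsion in degree $q$ if and only if $\inf_{T\setminus\Gc}\lambda_q=0$. By the above,
this means that $\inf_{T_q}\mu_j=0$ for some $j$. By Lemma~\ref{support}(2), this
means that $\overline{T_q}$ meets $\Gc$.
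\end{proof}

\begin{remark}
Theorem~\ref{E} proves \cite[Conjecture 5.20]{BGGS} for Lie groups. The conjecture
concerns distinct $\pi_n\in\Gh$ that converge to a cohomological representation and
are infinitesimally equivalent to $\Ind_P^G(\sigma\otimes\chi_n)$. Here $P$ is
parabolic, and the characters $\chi_n$ of its Levi factor tend to $1$. It predicts
that the presence of torsion in $H^q(G;\bigoplus\pi_n)$ does not depend on the
$\chi_n$. For large $n$ the character $\chi_n$ is trivial on the compact group
$P\cap K$, so $\pi_n$ has the same $K$-types as $\Ind_P^G\sigma$. Take
$T=\{\pi_n\}$. Then $T_q$ is cofinite in $T$ if $r_q(\Ind_P^G\sigma)>0$, and finite
otherwise. Hence
\[
\torH^q\Bigl(G;\bigoplus\pi_n\Bigr)\neq0\iff r_q(\Ind_P^G\sigma)>0 .
\]
\end{remark}

\end{document}
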